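\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\csimp{c^{\mathrm{simp}}}
\def\cHL{c^{\mathrm{HL}}}
\def\csurg{c^{\mathrm{surg}}}

\begin{document}

\title[Sharp comparisons of complexities]{Sharp comparisons of the simplicial, Heegaard-Lickorish, and surgery complexities of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the complexities of a 3-manifold that Cha defined from triangulations, Heegaard splittings, and surgery presentations. We lower the constants in his two linear inequalities from $552$ and $72$ to $40$ and $30$. The constant $30$ is best possible, and $40$ is within a factor of two of the best possible. We also determine the optimal growth rate of each complexity in terms of each of the others. The exponents that occur are $1$, $3/2$, and $2$.
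\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the cost of converting one description of a 3-manifold into another. Unless a boundary is mentioned, 3-manifolds are closed, connected, and orientable. The three complexities below are those of Cha~\cite{Cha18}.

\subsubsection*{Simplicial complexity}

Triangulations are simplicial complexes unless we say otherwise.

\begin{definition}
The \emph{simplicial complexity} $\csimp(M)$ is the least number of tetrahedra needed to triangulate $M$.
\end{definition}

\subsubsection*{Heegaard-Lickorish complexity}

Let $S^3=H_1\cup_{\Sigma_g}H_2$ be the standard splitting of genus $g$. Lickorish's curves \cite{Lic64} are $\alpha_1,\dots,\alpha_g$, which bound disks in $H_2$, and $\beta_1,\dots,\beta_g$, $\gamma_1,\dots,\gamma_{g-1}$, which bound disks in $H_1$. The curve $\alpha_i$ meets each of $\beta_i,\gamma_{i-1},\gamma_i$ once, there are no other intersections, and $\beta_i,\gamma_i,\beta_{i+1}$ bound a pair of pants. A \emph{letter} is a Dehn twist of either sign about one of these curves. A word $w=t_1\cdots t_\ell$ \emph{presents} the manifold obtained from $H_1$ by attaching 2-handles along the curves $w(\alpha_i)$, and a 3-handle.

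\begin{definition}
The \emph{Heegaard-Lickorish complexity} $\cHL(M)$ is the least length of a word, of any genus, that presents $M$.
\end{definition}

\begin{theoremalpha}\label{thm:A}
If $M\ne S^3$, then $\csimp(M)\le 40\cdot\cHL(M)$.
\end{theoremalpha}

The constant in \cite[Theorem~A]{Cha18} is $552$, and we know of no later improvement. Our proof uses layering, as in \cite{JR06} and \cite[Theorem~27]{HS19}. Those constructions are not simplicial, and the cost of a letter in \cite{HS19} depends on the genus.

\subsubsection*{Surgery complexity}

For an integrally framed link $L\subset S^3$, let $c(L)$ be its crossing number, $f(L)$ the sum of the absolute values of its framings, and $n(L)$ the number of its split unknotted zero framed components.

\begin{definition}
The \emph{surgery complexity} $\csurg(M)$ is the least value of $2c(L)+f(L)+n(L)$ among framed links $L$ on which surgery yields $M$.
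\end{definition}

\begin{theoremalpha}\label{thm:B}
If $M\ne S^3$, then $\csimp(M)\le 30\cdot\csurg(M)$. Equality holds for $S^1\times S^2$. For every other $M\neq S^3$, we have $\csimp(M)\le 29\cdot\csurg(M)$.
\end{theoremalpha}

The constant in \cite[Theorem~B]{Cha18} is $72$. We also bound the complexities in the remaining directions.

\begin{theoremalpha}\label{thm:C}
There is a constant $C$ such that, for every $M$,
\[
\csurg(M)\le 6\cdot\cHL(M),\qquad
\cHL(M)\le C\cdot\csurg(M)^{3/2},\qquad
\cHL(M)\le C\cdot\csimp(M)^{2}.
\]
\end{theoremalpha}

The first inequality replaces the quadratic bound of \cite[Theorem~3.2]{Cha18}. It comes from counting in the tangle presentation of Matveev and Polyak \cite{MP94}, which leads to Polyak's chainmail links; see \cite{Ago23}. The closest earlier work to the third is that of Costantino and Thurston \cite{CT08}, who construct shadows, and rational surgery diagrams of hyperbolic manifolds, of quadratic size. We obtain a word of quadratic length, which by the first inequality also gives an integral surgery diagram of quadratic size.

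\subsubsection*{Optimality of Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}}

The constant $30$ in Theorem~\ref{thm:B} is optimal. We have not determined the optimal constant in Theorem~\ref{thm:A}, but $\R P^3$ shows that it lies between $20$ and $40$. All the exponents are optimal. For two of the complexities $c^x$ and $c^y$, put
\[
G_{x,y}(n)=\sup\{c^x(M)\mid c^y(M)\le n\}.
\]

\begin{theoremalpha}\label{thm:D}
We have $0<\limsup_{n\to\infty}G_{x,y}(n)/n^p<\infty$, where $p$ is given by the table
\[
\begin{array}{l|ccc}
 & y=\mathrm{simp} & y=\mathrm{surg} & y=\mathrm{HL}\\ \hline
x=\mathrm{simp} & & 1 & 1\\
x=\mathrm{surg} & 2 & & 1\\
x=\mathrm{HL} & 2 & 3/2 &
\end{array}
\]
\end{theoremalpha}

The first row is \cite[Theorem~C]{Cha18}. The quadratic lower bounds follow from work of Lackenby \cite{Lac10}. The exponent $3/2$ appears to be new in both directions.

\subsubsection*{Applications to Cheeger-Gromov invariants}

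Bounds $|\rho^{(2)}(M,\phi)|\le K\cdot\csimp(M)$, with explicit $K$, are proved in \cite{Cha16,Lim21}. By Theorems~\ref{thm:A} and~\ref{thm:B}, they give the bounds $40K\cdot\cHL(M)$ and $30K\cdot\csurg(M)$, in place of $552K\cdot\cHL(M)$ and $72K\cdot\csurg(M)$.

\section{Small triangulations from surgery presentations}\label{sec:surg}

Theorem~\ref{thm:B} rests on the following count.

\begin{lemma}\label{lem:surg}
Let $M$ be obtained by surgery on a framed link $L$.
\begin{enumerate}
\item Suppose $L$ has a connected diagram $D$ with $c\ge1$ crossings, none nugatory, in which every bigon is alternating. Let $s$ be the number of crossings of a component with itself. Let $h$ be the number of components that pass through crossings only twice. Then
\[
\csimp(M)\le 48c+3s+19h+24f(L)-8 .
\]
\item If $L$ is an unknot and $f(L)\ge2$, then $\csimp(M)\le 24f(L)+10$.
\end{enumerate}
\end{lemma}

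\begin{example}
Zero surgery on the knot $6_1$ has $\csimp\le298$. The bound in \cite{Cha18} is $672$.
\end{example}

We use two known facts. First, deleting a tetrahedron from each summand gives
\begin{equation}\label{eq:sum}
\csimp(M_1\# M_2)\le\csimp(M_1)+\csimp(M_2)-2.
\end{equation}
Second, Walkup \cite{Wal70} (see \cite[Theorem~1]{LSS09}) determined the possible numbers $v$ of vertices and $e$ of edges in triangulations of $S^1\times S^2$ and $\R P^3$. They are given by $v\ge10$ and $4v\le e\le\binom v2$ for the first, and by $4v+7\le e\le\binom v2$, which forces $v\geq 11$, for the second. The number of tetrahedra is $e-v$, so
\begin{equation}\label{eq:walkup}
\csimp(S^1\times S^2)=30,\qquad \csimp(\R P^3)=40.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\csurg(S^1\times S^2)=1$, this manifold gives equality by \eqref{eq:walkup}. For any other $M\ne S^3$, take a minimal diagram of a link realizing $\csurg(M)$. Its connected pieces give a connected sum decomposition of $M$. Discard the pieces that give $S^3$, and let $M_1,\dots,M_r$ be the remaining summands. Put $k_j=1$ if the $j$th piece is a zero framed circle, and otherwise let $k_j$ be the value of $2c+f$ for that piece. Then $\sum k_j\le\csurg(M)$.

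We claim that $\csimp(M_j)\le29k_j$ unless the piece is a zero framed circle. For any other circle we have $f\ge2$, and Lemma~\ref{lem:surg}(2) applies. A piece with crossings satisfies the hypotheses of Lemma~\ref{lem:surg}(1), by minimality. A component counted by $h$ has both of its crossings with one other component. If two such components cross each other, the piece is the Hopf diagram. Neither framing is then zero, because $M_j\ne S^3$, so $f\ge2$ and the bound is $126+24f\le29(4+f)$. In all other cases $2h\le c-s$, and the bound is at most $58c+24f$. This proves the claim.

If $r=1$ we are done. If $r\ge2$, then \eqref{eq:sum} and \eqref{eq:walkup} give
\[
\csimp(M)\le\sum(29k_j+1)-2(r-1)\le 29\cdot\csurg(M).\qedhere
\]
\end{proof}

Before proving Lemma~\ref{lem:surg}, we show how to realize a Dehn twist. For disjoint triples of vertices $x,y$, indexed by $\Z/3$, the \emph{staircase} $[x_0x_1x_2\,|\,y_0y_1y_2]$ is the annulus with triangles
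\[
x_jy_jy_{j+1},\qquad x_jx_{j+1}y_{j+1}.
\]
We say that $x_jy_{j+k}$ has \emph{shift} $k$. The edges crossing the staircase have shifts $\{0,1\}$, and the three missing pairs $x_jy_{j+2}$ are its \emph{chords}. Given a staircase with shifts $\{k,k+1\}$, we may layer a tetrahedron on each of the three edges of one shift. This \emph{flip} produces a staircase with shifts $\{k+1,k+2\}$ or $\{k-1,k\}$, and the only edges it creates are the chords.

\begin{lemma}\label{lem:twist}
Let $F$ be a boundary component of a triangulated orientable 3-manifold. Suppose $F$ contains an essential staircase $A=[x\,|\,y]$ whose chords are not edges of $F$. One can attach a layer of
\[
6+\deg_Fx_0+\deg_Fx_1+\deg_Fx_2
\]
tetrahedra, with three new vertices $x'_j$, so that the following hold.
\begin{enumerate}
\item The result is simplicial, and the new boundary $F'$ is $F$ with each $x_j$ renamed $x_j'$.
\item The renaming differs from the identification of $F$ with $F'$ across the layer by a Dehn twist about the core of $A$, of either prescribed sign.
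\item A new simplex containing no $x_j$ lies in $F'$ or contains a chord of $[x'\,|\,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\{0,2\}$, we \emph{raise} a triangle meeting $x$ \emph{with shift $k$} as follows. To a triangle $x_jvw$ with only one vertex in $x$, attach the tetrahedron $x_jx'_{j+k}vw$. To a triangle $x_jx_{j+1}v$, attach the pyramid with apex $v$ and base $x_jx_{j+1}x'_{j+k+1}x'_{j+k}$, cut into two tetrahedra by the diagonal of shift $1$ in its base.

First raise, with shift $0$, all triangles outside $A$ that meet $x$. This exposes a staircase from $x$ to $x'$ with shifts $\{0,1\}$. Flip it to $\{1,2\}$. Next raise the triangles of $A$ with shift $2$; the bases of the new pyramids match the flipped staircase. This exposes a staircase from $x'$ to $y$ with shifts $\{-2,-1\}$. Flip it to $\{-3,-2\}$.

Raising uses $\sum\deg_Fx_j$ tetrahedra, and the two flips use six. Modulo $3$, the last staircase is $[x'\,|\,y]$. Its shifts have changed by $3$, which is one full turn, while nothing has turned on the other side of $x$. This gives a Dehn twist. Relabelling $x_j$ as $x_{-j}$ and $y_j$ as $y_{1-j}$ preserves $A$ and gives the opposite twist.

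By hypothesis, no triangle outside $A$ meets both $x$ and $y$. So the new edges are the three $x'_jx'_{j+1}$, the nine $x_jx'_k$, the nine $x'_jy_k$, and the $x'_jv$ for neighbors $v\notin x\cup y$ of $x_j$, each created once. The new triangles and tetrahedra just described also have distinct vertex sets, and each contains some $x_j'$. Hence the result is simplicial. Finally, a new simplex that contains no $x_j$ and is not in $F'$ contains an edge $x'_jy_{j-1}$, which is a chord.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surg}]
As in \cite{Wee05,Cha18}, we thicken the diagram and cone off its two sides. We begin with (1).

\emph{The exterior.} Draw $D$ on $S^2\subset S^3$. On each edge of $D$ erect a \emph{gate}: a small triangle transverse to $L$, with its base on $S^2$ and its apex above. On each component counted by $h$, put a second gate on one edge. Every component then passes through at least three gates. Join consecutive gates by triangular prisms, whose union is a tubular neighborhood of $L$. Each prism other than an overpass rests on $S^2$ along its bottom face, and the long edges of the prisms give the blackboard framing. Triangulate the side of each prism as a staircase in which the long edges have shift $0$. Either handedness may be used.

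The base vertices in each region of $D$ span a polygon, which we triangulate by diagonals. A polygon with two vertices is a single edge. There are $c+2$ polygons with $4c+2h$ sides in all, and hence $2c+2h-4$ triangles.

At a crossing, label the four gates $p_jq_jt_j$ ($1\le j\le4$), with apexes $t_j$, so that $p_1,q_1,\dots,p_4,q_4$ occur in cyclic order and the overpass joins gates $1$ and $3$. We call the polygon sides $q_jp_{j+1}$ \emph{corner edges}. Add the quadrilaterals
\[
q_2p_3q_3p_4\ \text{ with diagonal } q_2q_3,\qquad q_4p_1q_1p_2\ \text{ with diagonal } q_4q_1,
\]
and the pentagons $q_1p_2t_2q_2p_3$ and $q_3p_4t_4q_4p_1$, with diagonals from $t_2$ and $t_4$ respectively. These four faces, the bottom face of the overpass, and the two upper faces of the underpass form a sphere with $16$ triangles. Six of them contain $t_2$. Fill the sphere by coning the other ten from $t_2$. This creates three edges: $t_2p_1$, $t_2q_3$, and one chord of the underpass.

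The polygons, the pentagons, and the upper faces of all prisms other than underpasses form a sphere. So do the polygons, the quadrilaterals, and the bottom faces of all prisms other than overpasses. Cone these two spheres from new vertices $\infty_+$ and $\infty_-$. We have now filled the exterior of $L$, using
\[
(10+10+6)c+6h+2(2c+2h-4)=30c+10h-8
\]
tetrahedra.

\emph{The exterior is simplicial.} The four regions at a crossing are distinct, so no polygon diagonal repeats an edge built at a crossing. The remaining danger is a pair of gates shared by two crossings. The two corresponding edges of $D$ form a simple closed curve. Since $D$ is connected and has no nugatory crossing, they either are opposite at both crossings or bound a bigon. The first case has been removed by the extra gates.

In the second case, call a base vertex of the two gates \emph{near} if it lies in the bigon, and \emph{far} otherwise. Apart from the common corner edge, each edge built between these gates at a crossing is of one of two kinds:
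\begin{itemize}
\item from the apex of the underpass gate to a base vertex of the overpass gate;
\item from the near vertex of the underpass gate to the far vertex of the overpass gate.
\end{itemize}
The bigon is alternating, so the gates exchange roles at the second crossing, and no edge is repeated.

The triangles and tetrahedra built at a single crossing have distinct vertex sets. Each contains an edge between different gates that is not a corner edge, and such an edge belongs to that crossing alone. Thus the complex is simplicial before coning from $\infty_\pm$, and therefore also afterwards.

\emph{The framings.} Following the edges of shift $k$ through a prism turns by $k/3$ of a full turn relative to the blackboard framing. The direction is determined by the handedness. At each self-crossing, flip the overpass to shifts $\{1,2\}$; this is allowed because its chords are not edges. Follow shift $2$ in this overpass and shift $1$ in the underpass, with handedness chosen so that the resulting full turn cancels the writhe of the crossing. Follow the long edges everywhere else. At a cost of $3s$ tetrahedra, each boundary torus now carries three disjoint zero framed longitudes, which together pass through all its vertices.

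Every vertex has degree $6$ in its torus. So Lemma~\ref{lem:twist}, applied to the side of a prism, changes the framing of these longitudes by $\pm1$ at a cost of $24$. After $f(L)$ applications they have the required framings.

\emph{The solid tori.} Let $\lambda_j$ ($j\in\Z/3$) be the longitudes on a torus with $m$ gates, and let $A_j$ be the annulus between $\lambda_j$ and $\lambda_{j+1}$. Take new vertices $o_j$ and attach the joins $o_j*A_j$ and $o_{j-1}o_j*\lambda_j$. These form a simplicial solid torus with meridian disks $o_j*\lambda_j$ and with $6m+3m$ tetrahedra. There are $2c+h$ gates in all, so the total is
\[
(30c+10h-8)+3s+24f(L)+9(2c+h),
\]
as claimed.

For (2), use a round circle with three gates. The exterior has $3\cdot6+4=22$ tetrahedra. Flipping all three prisms costs $9$, and following shift $2$ then gives framing $\pm2$. Each further twist costs $24$, and the solid torus costs $27$. The total is $58+24(f(L)-2)$.
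\end{proof}

\section{Small triangulations from Heegaard splittings}\label{sec:heeg}

We first attach to a word $w$ of genus $g$ a framed link $L_w$, made of unknotted circles arranged in $g$ vertical columns. Begin with empty columns, and read $w$ from the left. At any time, the top circle of a column is called \emph{current}.
\begin{itemize}
\item An $\alpha_i$-letter adds a zero framed circle on top of column $i$ and clasps it to the previous one.
\item A $\gamma_i$-letter clasps the current circles of columns $i$ and $i+1$.
\item A $\beta_i$-letter changes the framing of the current circle of column $i$ by $\pm1$.
\end{itemize}
A clasp has two crossings and changes both framings by the same amount $\pm1$. The signs are determined by the letter, and are reversed for its inverse. If a circle called for does not exist, we omit the clasp and change only the framing of the other circle, if there is one.

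\begin{lemma}[cf.\ \cite{MP94,Ago23}]\label{lem:link}
Surgery on $L_w$ yields the manifold presented by $w$.
\end{lemma}

\begin{proof}
Consider a framed tangle in the lower half-space, consisting of closed curves and $g$ arcs. The $i$th arc joins $P_{2i-1}$ to $P_{2i}$, where $P_1,\dots,P_{2g}$ lie in order on a line in the boundary plane. Let $Y$ be obtained by surgery on the closed curves and by drilling out the arcs. Identify $\partial Y$ with $\Sigma_g$ as follows: $\beta_i$ is a meridian of the $i$th arc, $\alpha_i$ is its framing curve closed up by the segment $P_{2i-1}P_{2i}$, and $\gamma_i$ is a round circle enclosing $P_{2i}$ and $P_{2i+1}$.

Start with short arcs, each encircled by a zero framed meridian. Then $Y=H_1$. Each letter is realized by $\pm1$ surgery on its curve, pushed slightly into $Y$ \cite{Lic62}. For $\beta_i$ and $\gamma_i$, blow this curve down. For $\alpha_i$, the surgery curve runs parallel to the $i$th arc, and we slide the arc over it. The long parallel parts cancel. In effect the old arc is closed up to a surgery curve, a new short arc is clasped to it, and both framings change by $\pm1$.

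Attaching $H_2$ amounts to closing up the arcs and doing surgery on them. The lowest curve in each column still has its zero framed meridian. Cancelling these pairs leaves $L_w$.
\end{proof}

\begin{proof}[Proof of the first inequality of Theorem~\ref{thm:C}]
Each letter contributes at most $2$ to $c(L_w)$ and at most $2$ to $f(L_w)$, hence at most $6$ to $2c+f$. A circle that is not the first in its column has linking number $\pm1$ with its predecessor, so it is not split. The first circle of a column may contribute $1$ to $n(L_w)$, but the letter creating it contributes only $1$ to $2c+f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use induction on $\ell=\cHL(M)$. Among the words of length $\ell$ presenting $M$, consider those of least genus $g$. If one of them has no $\gamma_i$-letter for some $1\le i<g$, it splits into words for two connected summands. Neither summand is $S^3$, by minimality, so \eqref{eq:sum} and induction finish the proof. Assume this does not happen, and let $w$ be one of these words. It has three properties.

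(a) \emph{Every $\alpha_i$ occurs.} Otherwise column $i$ of $L_w$ is empty. We could delete it, replacing $\gamma_{i-1}$ by $\beta_{i-1}$ and $\gamma_i$ by $\beta_{i+1}$, and so lower the genus.

(b) \emph{The last letter about one of $\alpha_i,\beta_i,\gamma_{i-1},\gamma_i$ is not about $\alpha_i$.} Otherwise it commutes with all later letters and extends over $H_2$, so it could be deleted.

(c) $\ell\ge2g$. Otherwise $w$ consists of one letter for each $\alpha_i$ and each $\gamma_i$. The $\gamma_i$-letter follows those for $\alpha_i$ and $\alpha_{i+1}$, since otherwise it could be deleted or replaced by a $\beta$-letter. Thus $L_w$ is a linear chain. The same framed chain arises from a genus one word of the form $\alpha_1(\alpha_1\beta_1)^{g-1}$, with suitable signs. Hence $g=\ell=1$ and $M=S^3$, a contradiction.

\emph{The surface.} Take vertices $z,z'$, then $u_i,e_i$ for $0\le i\le g$, and $b_i,c_i,d_i$ for $1\le i\le g$. Form the following staircases.
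\[
\begin{array}{lll}
\text{curve}&\text{staircase}&\text{chords}\\ \hline
\alpha_i & [\,b_i\,c_i\,d_i\mid u_i\,z\,u_{i-1}\,] & b_iu_{i-1},\ c_iu_i,\ d_iz\\
\beta_i & [\,u_i\,d_i\,e_i\mid e_{i-1}\,u_{i-1}\,c_i\,] & u_ic_i,\ d_ie_{i-1},\ e_iu_{i-1}\\
\gamma_i & [\,u_i\,d_i\,c_{i+1}\mid z\,b_i\,b_{i+1}\,] & u_ib_{i+1},\ d_iz,\ c_{i+1}b_i
\end{array}
\]
Let $F$ be the union of these staircases, the triangles $d_ic_{i+1}e_i$ ($1\le i<g$), and the cone from $z'$ over the cycle
\[
Z=(z,u_g,e_g,d_g,b_g,b_{g-1},\dots,b_1,c_1,e_0,u_0).
\]
The links of the vertices other than $z'$ are the following cycles. A run of vertices whose indices are out of range is to be replaced by $z'$, without repeating $z'$.
\begin{align*}
b_i&:\ z,u_i,d_i,b_{i+1},z',b_{i-1},d_{i-1},c_i; &
c_i&:\ z,u_{i-1},d_i,e_i,e_{i-1},d_{i-1},b_i;\\
d_i&:\ u_i,u_{i-1},c_i,e_i,c_{i+1},b_{i+1},b_i; &
e_i&:\ e_{i-1},c_i,d_i,c_{i+1},e_{i+1},u_{i+1},u_i;\\
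u_i&:\ z,b_i,d_i,u_{i-1},e_{i-1},e_i,u_{i+1},d_{i+1},c_{i+1}; &
z&:\ u_0,c_1,b_1,u_1,\dots,c_g,b_g,u_g,z'.
\end{align*}
So $F$ is a closed surface, with $5g+4$ vertices and $14g+4$ triangles, and no chord is an edge of $F$.

The staircase of $\alpha_i$ shares a square with each of those of $\beta_i,\gamma_{i-1},\gamma_i$, and no other two staircases share a triangle. Thus the cores intersect as Lickorish's curves do. Their complement consists of $g$ disks: neighborhoods of the star of $z'$ and of the sets $d_ic_{i+1}e_i\cup e_iu_i$. The cores for $\beta_i,\gamma_i,\beta_{i+1}$ bound a pair of pants, namely a neighborhood of the triangle $d_ic_{i+1}e_i$ together with the three edges joining it to $u_i$. Hence $F$ can be identified with $\Sigma_g$ so that the cores are Lickorish's curves.

\emph{The inner handlebody.} Capping the two ends of a staircase with triangles gives the boundary of an octahedron, whose three axes are the chords. It can be filled by four tetrahedra around any one chord. Do this for all $\beta_i$ and $\gamma_i$. Add the tetrahedra $u_id_ic_{i+1}e_i$ ($1\le i<g$). Finally, cone from $z'$ the disk $E$, bounded by $Z$, whose triangles are
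\[
zb_ib_{i+1}\ (1\le i<g),\quad zu_gb_g,\quad u_gb_gd_g,\quad u_gd_ge_g,\quad zb_1c_1,\quad zc_1u_0,\quad u_0c_1e_0.
\]
These balls meet along the caps. They form a triangulation of $H_1$ with
\[
4(2g-1)+(g-1)+(g+5)=10g
\]
tetrahedra.

\emph{The letters.} Apply Lemma~\ref{lem:twist} for each letter of $w$ in turn, giving the new vertices the names of those they replace. By the list of links, an $\alpha$-letter costs at most $6+8+7+7=28$, and any other letter costs at most $6+9+7+7=29$. By (a), the total is at most $29\ell-g$.

Call the resulting complex $X$, and continue to call its boundary $F$. By Lemma~\ref{lem:twist}(3) and induction, $X$ has the following property:
\begin{itemize}
\item[($*$)] A simplex of $X$ that has all its vertices in $F$, but is not in $F$, contains a chord or is a simplex of the initial handlebody.
\end{itemize}

\emph{The outer handlebody.} We claim that some chord of each $\alpha_i$ is not an edge of $X$. Consider the last letter in (b). If it is about $\beta_i$, it renews $d_i$, and afterwards the chord $d_iz$ could only be created by a letter about $\alpha_i$ or $\gamma_i$. If it is about $\gamma_i$ or $\gamma_{i-1}$, it renews $u_i$ or $c_i$, and afterwards $c_iu_i$ could only be created by a letter about $\alpha_i$ or $\beta_i$. No such letters remain, which proves the claim.

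The caps of the $\alpha_i$-staircase are not in $X$, by ($*$). Attach them, and fill the octahedron with four tetrahedra around an unused chord. After doing this for all $i$, the boundary is a sphere $S$ with $10g+4$ triangles, of which $g+7$ contain $z'$. Cone the other $9g-3$ from $z'$.

This cone repeats no simplex. Indeed, its simplices contain no chord. By ($*$), a repeated one would have the form $z'*\sigma$, where $\sigma$ lies in both $S$ and $E$ but not in $Z$. Every simplex of $E$ not in $Z$ contains one of the edges $zb_i$, $zc_1$, $u_0c_1$, $u_gb_g$, $u_gd_g$. These cross $\alpha$-staircases, so they are not in $S$.

We have triangulated $M$. By (c), the number of tetrahedra is at most
\[
10g+(29\ell-g)+4g+(9g-3)=29\ell+22g-3\le40\ell-3.\qedhere
\]
\end{proof}

\section{Short words from triangulations and surgery presentations}\label{sec:words}

In this section we prove the last two inequalities of Theorem~\ref{thm:C}. As in \cite{HT80,CT08}, we pass between two handlebodies by exchanging critical levels on the Heegaard surface. The new point is that, after stabilization, each exchange costs a bounded number of letters.

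We use the following standard fact \cite[Section~4.4]{FM12}. Any $k$ consecutive handles of $\Sigma_g$ form a subsurface with one boundary circle, and the Lickorish twists on these handles generate its mapping class group relative to the boundary.

Let $F$ be a closed oriented surface, and fix a disk $\Delta\subset F$. A \emph{layout} is a system of disjoint curves cutting $F\smallsetminus\operatorname{int}\Delta$ into an ordered list of disks, annuli, and pairs of pants $Q_1,\dots,Q_m$, with $\partial\Delta\subset Q_1$. Each piece comes with an orientation preserving identification with a fixed model having parametrized boundary. The two parametrizations of each curve are required to differ by the standard reflection.

A \emph{move} replaces two consecutive pairs of pants $Q_j,Q_{j+1}$, with $j>1$, by two pairs of pants with the same union $R$, and changes nothing else. The move gives a homeomorphism between two copies of $R$ assembled from models. Its isotopy class relative to the boundary is the \emph{type} of the move.

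\begin{lemma}\label{lem:layout}
For each finite set of types there is a constant $C$ with the following property. Let $M=V_1\cup_FV_2$ be a Heegaard splitting. Suppose that $N$ moves of these types lead from a layout with $m$ pieces whose curves bound disks in $V_1$ to a layout whose curves bound disks in $V_2$. Then $\cHL(M)\le C(m+N)$.
\end{lemma}

\begin{proof}
\emph{Heights.} Choose a spanning tree, rooted at $Q_1$, in the dual graph of the last layout. In each piece, call the boundary circle that leads towards the root \emph{principal}; for $Q_1$ this is $\partial\Delta$. Give $\partial\Delta$ and the curves distinct heights in $(0,1)$, so that the principal circle is lowest in each piece. Going backwards through the moves, keep the heights of the surviving curves and give unused heights to the others.

\emph{Stabilization.} Fix one of the layouts. Let the \emph{wall} be the boundary of the half-space $\{y\ge0\}\cup\{\infty\}$, with horizontal coordinate $x$ and height $z$. In the rectangle $D_j=[j,j+1]\times[0,1]$ of the wall, cut one small hole for each boundary circle of $Q_j$, at the height of that circle. Place the holes from left to right in the order given by the model. Glue each $Q_j$ to the wall along its holes, obtaining a closed surface $\Sigma$.

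Sliding the holes vertically to a common height identifies the punctured $D_j$ together with $Q_j$ with a model surface of genus at most two and with one boundary circle. Fix an identification of each model surface with that many consecutive handles, under which the hole circles bound disks in $H_1$. This identifies $\Sigma$ with $\Sigma_g$, where $g\le2m$ is the same for all our layouts.

The two holes belonging to a curve $e$ are joined by a horizontal segment in the wall. Let $\kappa_e$ be the boundary of a thin neighborhood of the segment and the two holes. Compressing $\Sigma$ along all $\kappa_e$ rejoins the pieces, and the rest of the wall fills in $\Delta$. So we obtain a compression body $W$ from $\Sigma$ to $F$. Equivalently, $W$ is obtained from the half-space by drilling, for each $e$, a horizontal tunnel between its two holes, and then attaching the thickened pieces $Q_j\times I$.

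For the first layout, the hole circles bound disks in the handlebody $V_1\cup W$, and they cut $\Sigma$ into planar pieces. Hence $V_1\cup W=H_1$.

\emph{The effect of a move.} Let the move replace $Q_j,Q_{j+1}$. Put $D=D_j\cup D_{j+1}$, and let $B=D\times\{0\le y\le1\}$. Each tunnel lies in its own horizontal plane, so we can move the tunnels independently. Arrange them as follows, both before and after the move:
\begin{itemize}
\item a tunnel with both ends in $D$ lies in $B$;
\item a tunnel with no end in $D$ misses $B$;
\item a tunnel with one end in $D$ runs straight to the central vertical line of $D\times\{1\}$.
\end{itemize}
We may then take the old and new tunnels to agree outside $B$.

Let $W_D$ and $W_D'$ be the parts of the old and new compression bodies formed by $B$ and the two thickened pants. Each is a compression body relative to its side $\partial D\times[0,1]$. They have the same connected negative boundary, namely $R$ joined by tubes to the punctured face $D\times\{1\}$. Their positive boundaries both have genus four. Each is therefore obtained from a product by attaching the same number of 1-handles, and there is a homeomorphism $W_D\to W'_D$ fixing the negative boundary and the side.

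This local picture depends only on the type of the move and on the order of the heights of the boundedly many holes involved. Choose one homeomorphism for each of the finitely many cases, and extend it by the identity. We obtain a homeomorphism between the old and new $W$ that fixes $F$. On $\Sigma_g$, it is one of finitely many mapping classes of four consecutive handles. It is therefore a word of bounded length.

\emph{The last layout.} Every curve $e$ has a nonprincipal hole; choose one. Let $\lambda_e\subset\Sigma$ be a curve that runs in the corresponding rectangle from this hole down to the principal hole, staying below the former, and returns through the piece. Choose these curves disjoint, using a fixed pattern for each configuration of holes. Each curve outside the spanning tree has a second nonprincipal hole, and we also take the circle of that hole. Together these curves form a cut system, which determines a handlebody $V$ bounded by $\Sigma$. Each piece contributes one of finitely many patterns, so $V$ is obtained from $H_2$ by a word of length $O(m)$.

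The curve $\kappa_e$ meets $\lambda_e$ once. It misses every $\lambda_{e'}$ with $e'$ lower than $e$, and it misses the hole circles. So if we attach 2-handles to $V$ along the $\kappa_e$ in order of decreasing height, each cancels the 1-handle with meridian $\lambda_e$. It follows that $W\cup V$ is the handlebody bounded by $F$ whose meridians are the curves outside the tree. This handlebody is $V_2$.

Thus $M=(V_1\cup W)\cup V$. Carrying $V$ back through the $N$ homeomorphisms gives a word of length $O(m+N)$ presenting $M$.
\end{proof}

Consider a triangulation of $M$ with $t$ tetrahedra, not necessarily simplicial. Let $V_1$ be a regular neighborhood of its 1-skeleton, let $V_2$ be the complementary handlebody, and let $F$ be their common boundary. Let $\mathbf a$ consist of the meridians of all edges, and let $\mathbf b$ consist of the intersections of $F$ with all triangles. Each family cuts $F$ into planar pieces. The graph $\Gamma=\mathbf a\cup\mathbf b$ has $12t$ edges, and its faces are disks.

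Call an ordering of the edges of $\Gamma$ \emph{$\mathbf a$-first} if, at each vertex, all edges of the $\mathbf a$-curve through that vertex precede the $\mathbf b$-edges at that vertex. Define \emph{$\mathbf b$-first} symmetrically.

\begin{lemma}\label{lem:order}
If an $\mathbf a$-first ordering and a $\mathbf b$-first ordering differ by $N$ transpositions of neighbors, then $\cHL(M)\le C(t+N)$ for a universal constant $C$.
\end{lemma}

\begin{proof}
Thicken the vertices of $\Gamma$ to disks and its edges to bands. Given an ordering, attach the bands in that order. Each band splits a boundary circle or merges two, and so gives a pair of pants. The vertex disks, these pants in order, and the face disks give a layout with $O(t)$ pieces, where $\Delta$ lies inside the first vertex disk.

We must specify the identifications with models. For each circle that occurs as a boundary component for some set of bands, fix a base point away from the feet of all bands. A pair of pants then consists of one or two thickened circles, a band, and three base points. Up to homeomorphism there are finitely many such configurations. Fix for each an identification with the model that respects the base points, and apply these choices consistently to all orderings.

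A transposition of neighbors is a move. It is described by at most four circles, the feet of two bands, and boundedly many base points. Hence only finitely many types occur, independently of $M$.

In an $\mathbf a$-first ordering, an annular neighborhood of each $\mathbf a$-curve appears as a component at some stage. So the layout contains a parallel of every $\mathbf a$-curve. Each curve of the layout therefore lies in a planar piece bounded by meridians of $V_1$, and bounds a disk in $V_1$. The same argument applies to $\mathbf b$ and $V_2$. Now use Lemma~\ref{lem:layout}.
\end{proof}

\begin{proof}[Proof of the last two inequalities of Theorem~\ref{thm:C}]
Listing all $\mathbf a$-edges first, or all $\mathbf b$-edges first, gives two orderings that differ by at most $(12t)^2$ transpositions. Lemma~\ref{lem:order} gives $\cHL(M)=O(\csimp(M)^2)$.

Now let $k=\csurg(M)\geq1$. We find two much closer orderings, in three steps. All implied constants are universal.

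\emph{Step 1: a link with short components.} Take a minimal diagram of a link $L$ realizing $k$. By adding $O(k)$ crossings, make it connected, with at least one crossing. Cut each component open at a base point. Beneath each resulting arc, place an arc that projects to its blackboard parallel and descends steadily from one end to the other. Put the lower arcs in disjoint horizontal layers below $L$, and join their ends to those of the upper arcs by nearly vertical segments. The new link is isotopic to $L$: the descending arcs are unknotted, and can be retracted one at a time, beginning with the lowest layer.

Each new component bounds a long immersed strip between its upper and lower arcs. Cut the strips crosswise into rectangles, each passing at most once through a crossing of $L$, and shrink the rectangles slightly. Let $L'$ consist of their boundaries, together with a zero framed circle around each pair of facing sides. Sliding and cancelling these circles rejoins the rectangles and recovers $L$.

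The framing of a recovered component is the sum of the framings of its rectangles plus twice their mutual linking numbers. The absolute values of all these linking numbers total $O(k)$. So we can realize the framing of $L$ with $O(k)$ rectangles, each framed by $0$ or $\pm1$. Thus $L'$ yields $M$, and it has a connected diagram with $O(k)$ crossings in which each component has boundedly many crossings and bounded framing.

\emph{Step 2: a nearly planar triangulation.} Apply the construction of Section~\ref{sec:surg} to $L'$, with two gates on every edge. We do not need the result to be simplicial, so no hypothesis on the diagram is required. Triangulate each polygon in a zigzag. We obtain $O(k)$ tetrahedra, and every edge lies in boundedly many of them, because the components of $L'$ are short. In particular, the curves of $\mathbf a$ and $\mathbf b$ have bounded length in $\Gamma$.

Let $\Pi$ be the 1-skeleton of the sphere that was coned from $\infty_-$. It is a planar graph of bounded degree with $O(k)$ vertices. Each edge and triangle of the triangulation has a vertex other than $\infty_\pm$. That vertex belongs to a gate, a twist layer, or a solid torus, and we assign the simplex to a base vertex of a gate on the same component of $L'$. This maps the curves of $\mathbf a$ and $\mathbf b$ to the vertices of $\Pi$. The fibers are bounded, and intersecting curves go to vertices at bounded distance in $\Pi$.

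\emph{Step 3: the orderings.} A planar graph with $v$ vertices and degrees at most $d$ has a vertex ordering in which at most $16d\sqrt v$ edges leave each initial segment. This consequence of the Lipton-Tarjan separator theorem is \cite[Theorem~2.1]{Lac10}. Summing over initial segments, the total length of the edges of $\Pi$ in such an ordering is $O(k^{3/2})$.

Number the curves by consecutive integers $\nu$, following the order of their images in $\Pi$. Join the images of any two intersecting curves by a path of bounded length. Each edge of $\Pi$ is used boundedly often, so
\begin{equation}\label{eq:length}
\sum|\nu(a)-\nu(b)|=O(k^{3/2}),
\end{equation}
where the sum is over the vertices of $\Gamma$, and $a,b$ are the two curves through the vertex.

Order the edges of $\Gamma$ by the numbers of their curves. To obtain an $\mathbf a$-first ordering, give each $\mathbf b$-edge the new key $\frac12+\max\nu$, where the maximum is over its own curve and the $\mathbf a$-curves through its endpoints, and sort again. An edge overtakes only edges whose old keys lie between its own old and new keys. Since the curves have bounded length, \eqref{eq:length} shows that $O(k^{3/2})$ transpositions suffice. A $\mathbf b$-first ordering is obtained in the same way, and Lemma~\ref{lem:order} completes the proof.
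\end{proof}

\section{The exponents are optimal}\label{sec:opt}

We first justify the remark about the constant in Theorem~\ref{thm:A}. By Lemma~\ref{lem:link}, a word with one $\alpha_1$-letter and one $\beta_1$-letter, suitably signed, presents $\R P^3$. So by \eqref{eq:walkup}, the constant is at least $20$.

For the exponent $3/2$ we construct manifolds $M_k$. Take a $k\times k$ square grid with vertex set $V$, and place a small round circle $O_v$ at each vertex. Along each edge $vv'$ place a once-punctured torus, made of two bands whose cores are meridians of $O_v$ and $O_{v'}$. Choose these tori disjoint from each other and from the circles. Let $M_k$ be the result of zero surgery on all the circles $O_v$ and on the boundaries of all the tori. Then $\csurg(M_k)=O(k^2)$.

\begin{lemma}\label{lem:grid}
$\cHL(M_k)\ge\frac k4\big(\frac{k^2}2-k-1\big)$.
\end{lemma}

The proof detects the connectivity of the grid in the cup product. A similar idea is used for right-angled Artin groups in \cite{FKK}.

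\begin{proof}
Put $K=H^1(M_k;\Q)$. All linking numbers vanish, so evaluation on the meridians of the $O_v$ gives a surjection $\pi\colon K\to\Q^V$. Write $a_v$ for the coordinates of $\pi(a)$. The punctured torus along $vv'$ is capped off in $M_k$, and $a\smile b$ takes the value $\pm(a_vb_{v'}-a_{v'}b_v)$ on the resulting torus.

\emph{Claim.} If $A,B\subset K$ are subspaces with $A\smile B=0$, and $A+B$ has codimension at most $h<k$, then $\dim\pi A\le h^2$ or $\dim\pi B\le h^2$.

Let $I,J\subset V$ be the supports of $\pi A$ and $\pi B$. Call an edge \emph{bad} if it joins $I$ to $J$, or has an endpoint outside $I\cup J$. Each bad edge $vv'$ supports a nonzero linear form that vanishes on $\pi(A+B)$. This is clear in the second case. In the first, choose $a\in A$ and $b\in B$ with $a_vb_{v'}\ne0$. Then $a_{v'}/a_v=b_{v'}/b_v=:\mu$, and the vanishing of the cup product gives $x_{v'}=\mu x_v$ for every $x$ in $A$ or $B$.

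Forms supported on disjoint edges are independent. So at most $h$ horizontal lines and at most $h$ vertical lines of the grid contain a bad edge. Every other line lies entirely in $I\smallsetminus J$ or entirely in $J\smallsetminus I$. Such lines exist in both directions and cross each other, so they are all of the same kind. Hence one of $I,J$ is contained in the intersection of the bad horizontal lines with the bad vertical lines. This proves the claim.

Now let $w$ be a word of genus $g$ and length $\ell$ presenting $M_k$. Evaluating on meridians identifies $K$ with the kernel of the linking matrix of $L_w$. An element of $K$ that vanishes on the first circle of each column is zero. Indeed, the row of a circle expresses the value on its successor in terms of values on circles created earlier.

For $0\le i\le g$, let $m_i$ be the number of $\gamma_i$-letters, with $m_0=m_g=0$. Let $S_i$ be the set of circles that these letters clasp, so $|S_i|\le2m_i$. Let $A_i$ and $B_i$ consist of the elements of $K$ that vanish on $S_i$ and are supported in the columns $\le i$ and $>i$, respectively. Any element vanishing on $S_i$ is the sum of its left and right parts, both of which lie in $K$. So $A_i\oplus B_i$ has codimension at most $2m_i$.

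Moreover $A_i\smile B_i=0$. To see this, cover $S^3$ by two balls, the first containing the circles in columns $\le i$ and the second containing the rest. Arrange that each ball meets circles of the other side only in arcs of circles in $S_i$. In each ball, remove these arcs and perform surgery on its own circles. The two resulting sets cover $M_k$, and their first homology groups are generated by meridians. So $B_i$ restricts to zero on the first set and $A_i$ restricts to zero on the second, and the products vanish.

Put $d_i=\dim\pi A_i$. For $i<j$, suppose that an element of $A_j$ vanishes on $S_i$ and on the first circles of columns $i+1,\dots,j$. Its $B_i$-part vanishes on all first circles, so it is zero, and the element lies in $A_i$. Therefore
\begin{equation}\label{eq:growth}
d_j\le d_i+2m_i+(j-i).
\end{equation}

Call $i$ \emph{thin} if $m_i\le k/4$. For thin $i$, the claim with $h=k/2$ shows that
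\[
d_i\le k^2/4\quad\text{or}\quad d_i\ge 3k^2/4-k/2.
\]
Both $0$ and $g$ are thin, with $d_0=0$ and $d_g=k^2$. Let $i$ be the last thin index with $d_i\le k^2/4$, and let $j$ be the next thin index. By \eqref{eq:growth}, $j-i\ge k^2/2-k$. Every index strictly between $i$ and $j$ accounts for more than $k/4$ letters of $w$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The upper bounds follow from Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}. We give examples for the lower bounds.

For $p=1$, let $M$ be the connected sum of $k$ copies of $S^1\times S^2$. Then $\csurg(M)\le k$, and $\cHL(M)\le2k$ by Lemma~\ref{lem:link}. On the other hand, the first Betti number $k$ is at most the number of edges in a triangulation, and at most the number of components of a surgery link. Hence $\csimp(M)\ge k/6$ and $\csurg(M)\ge k$.

For $p=2$, fix a closed hyperbolic 3-manifold. By \cite{LLR08}, it has infinitely many finite covers $M_i$ whose first Laplace eigenvalues are bounded away from zero. By \cite[Theorem~1.10]{Lac10}, there is $\epsilon>0$ such that every surgery diagram of $M_i$ has at least $\epsilon\operatorname{vol}(M_i)^2$ crossings. Lifting a triangulation gives $\csimp(M_i)=O(\operatorname{vol}(M_i))$. This proves the lower bound for $\csurg$, and the inequality $\csurg\le6\cHL$ transfers it to $\cHL$.

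For $p=3/2$, combine Lemma~\ref{lem:grid} with $\csurg(M_k)=O(k^2)$.
\end{proof}

\end{document}
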